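\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A dp-minimal real closed field with a nowhere monotone function}
\author{Claude}
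\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{twisted exponential} on a Hahn field is obtained by changing the signs of some coefficients of an infinitesimal series, according to the archimedean classes of their exponents, and then exponentiating. We prove an Ax--Kochen--Ershov theorem for real closed fields with such a function and describe their definable sets in one variable.

As a consequence, there is a dp-minimal expansion of a real closed field with a continuous definable function that is monotone on no interval. This answers negatively the question of Dolich and Goodrick whether viscerally ordered groups, or at least the dp-minimal ones, satisfy a monotonicity theorem. The same structure is $0$-h-minimal but not $1$-h-minimal, so the first two levels of Hensel minimality are distinct.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of \textbf{o-minimal structures} begins with the monotonicity theorem: a definable function of one variable is piecewise continuous and monotone. For \textbf{Hensel minimal fields} \cite{CHR} the corresponding role is played by the Jacobian property, a strong form of piecewise differentiability. In both subjects a hypothesis on definable subsets of the line turns out to control definable functions, and it is natural to ask how weak that hypothesis can be.

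For continuity, very little is needed. Following Dolich and Goodrick \cite{DG}, call a theory of densely ordered Abelian groups \emph{viscerally ordered} if in all its models every infinite definable subset of the line has interior. By a theorem of Simon \cite{Simon}, this covers every dp-minimal expansion of a divisible ordered Abelian group. In such theories definable unary functions are continuous off a finite set, and there is a cell decomposition theorem \cite{DG}. Dolich and Goodrick ask in \cite[Section 3.2]{DG} whether definable unary functions are also locally monotone off a finite set, and they point out that this is unknown even under dp-minimality.

We show that the answer is no, even for dp-minimal expansions of real closed fields. Order the additive group $\Gamma=\Q[\xi]$ by the sign of the leading coefficient. Let $K=\R((t^\Gamma))$, and on the infinitesimals of $K$ define
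\[
E\Big(\sum_{\gamma>0}a_\gamma t^\gamma\Big)=\exp\Big(\sum_{\gamma>0}(-1)^{\deg\gamma}a_\gamma t^\gamma\Big).
\]
Our main result, Theorem~\ref{main}, says the following about $(K,+,\cdot,<,E)$.

\begin{enumerate}
\item Its theory is dp-minimal and viscerally ordered.
\item The function $E$ is continuous, but it is monotone on no interval and differentiable at no point.
\item Its theory is $0$-h-minimal and is not $1$-h-minimal.
\end{enumerate}

Item (3) settles the question, left open in \cite{CHR,CHRV}, whether $0$-h-minimality implies $1$-h-minimality. Item (2) is a short computation. The work lies in proving that $E$ nevertheless creates no complicated subsets of the line.

\subsection{Summary of results and methods}

Section 2 introduces \emph{twisted exponential fields}. In these, $E$ behaves as if $E'=E$ at some scales and as if $E'=-E$ at the others. A system of equations in $E$ therefore has two Jacobian matrices. We prove a Hensel lemma for systems in which both are invertible.

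Section 3 contains the model theory. By Ax's theorem, the invertibility that we need is governed by transcendence degrees, which do not depend on the sign (Lemma~\ref{forms}). This lets us lift embeddings through a coarsening of the valuation, however often the sign changes on the way (Lemma~\ref{lift}). Within one archimedean class, $E$ is a convergent power series and is preserved by every continuous embedding. Alternating these two observations, we can perturb embeddings of valued fields so that they respect $E$ (Proposition~\ref{straight}). From this we deduce an Ax--Kochen--Ershov principle, a description of the unary definable sets (Theorem~\ref{unary}), and $0$-h-minimality (Theorem~\ref{hmin}).

In Section 4 we prove that the example above is dp-minimal. We also show that its behavior is typical: in every dp-minimal viscerally ordered group, the sign of $f(y)-f(x)$ depends only on $y-x$, locally and off a finite set (Proposition~\ref{remains}).

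\subsection{Comparison with earlier work}

Local monotonicity holds in weakly o-minimal theories \cite{MMS}, and in viscerally ordered theories that are locally o-minimal \cite{DG}. The main theorem of \cite{Goodrick} is stated as giving both continuity and local monotonicity in dp-minimal densely ordered groups. The later paper \cite{DG} quotes it for continuity and lists monotonicity as open. Our results show that local monotonicity, in the sense of \cite{DG}, does fail. For groups this can be checked in a few lines, independently of the rest of the paper (Example~\ref{group}). That example uses an ordering which is incompatible with multiplication, so it says nothing about ordered fields. For the topological tameness that does hold in dp-minimal and visceral theories, see also \cite{SW,Jvisc}.

Johnson \cite{Jwom} recently constructed a weakly o-minimal field with a nowhere differentiable function; see \cite{AHHJP} for further work on differentiability in such fields. His function is necessarily locally monotone off a finite set, and by weak o-minimality its one-sided difference quotients at a point eventually lie on one side of any given element. The difference quotients of $E$ oscillate between $1$ and $-1$, up to infinitesimals, at every point.

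When the sign is constant, our Hahn fields are reducts of fields with analytic structure, and their tameness is known \cite{CL,CHR}. The transcendence conditions in Section 3.1 come from Zilber's work on pseudo-exponentiation \cite{Zilber}. Their translation into derivations by means of Ax's theorem is due to Kirby \cite{Kirby}, and Lemmas~\ref{forms} and~\ref{constants} adapt his arguments. Our value group belongs to the family of examples in \cite[Section 4]{DG}.

\section{Twisted Exponential Fields}

``Definable'' allows parameters. Valuations on ordered fields are assumed to have convex valuation rings, and they may be trivial. For a real closed valued field $(K,v)$ we write $\OO$, $\mm$ and $\Gamma_K$ for the valuation ring, its maximal ideal and the value group. The value of a tuple is the least value of a coordinate. We write $x\sim y$ if $x\in y(1+\mm)$. If $N$ is a subfield of $K$, then $N^\rc$ is its real closure in $K$.

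A convex subgroup $\Delta$ of $\Gamma_K$ gives a coarser valuation with value group $\Gamma_K/\Delta$. We denote its valuation ring, maximal ideal and residue field by $\OO_\Delta$, $\mm_\Delta$ and $K_\Delta$. The field $K_\Delta$ is real closed, and $v$ induces on it a valuation with value group $\Delta$.

\begin{definition}
A \emph{sign function} on an ordered Abelian group $\Gamma$ is a map $s:\Gamma^{>0}\to\{1,-1\}$ such that $s(\gamma)=s(\delta)$ whenever $\gamma\le\delta\le2\gamma$. Equivalently, $s$ is constant on archimedean classes.

A \emph{twisted exponential field} is a real closed valued field $(K,v)$ with a sign function $s$ on $\Gamma_K$ and a homomorphism $E:(\mm,+)\to(1+\mm,\cdot)$ such that
\begin{equation}\label{taylor}
v\Big(E(x)-\sum_{i<n}\frac{(s(vx)\,x)^i}{i!}\Big)\ge n\,v(x)
\qquad(n\ge1,\ 0\ne x\in\mm).
\end{equation}
\end{definition}

These fields form an elementary class in the language of ordered rings with symbols for $\OO$, for the set $\{x:s(vx)=1\}$, and for $E$, which we extend by $0$ outside $\mm$. An \emph{$s$-embedding} is an embedding of valued fields which preserves $s$. An \emph{$E$-embedding} is an $s$-embedding which commutes with $E$. Both preserve the order, since the fields are real closed.

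Taking $n=2$ in \eqref{taylor} gives
\begin{equation}\label{slope}
E(a+h)-E(a)=E(a)(E(h)-1)\sim s(vh)\,h\qquad(a,h\in\mm,\ h\neq0).
\end{equation}
In particular $E$ is an isometry on $\mm$. It follows that $E$ induces a function on the maximal ideal of each $K_\Delta$, and this makes $K_\Delta$ a twisted exponential field.

\begin{example}\label{hahn}
Let $k$ be real closed, and let $s$ be a sign function on a divisible ordered Abelian group $\Gamma$. The field $k((t^\Gamma))$ is real closed and spherically complete. For $x=\sum a_\gamma t^\gamma\in\mm$ put
\[
\sigma(x)=\sum s(\gamma)a_\gamma t^\gamma,\qquad E(x)=\sum_{i\ge0}\sigma(x)^i/i!.
\]
As $\sigma$ is additive, $E$ is a homomorphism. The value of $\sigma(x)-s(vx)x$ exceeds every multiple of $v(x)$, so \eqref{taylor} holds. From now on, a \emph{Hahn field} is a twisted exponential field of this form. We call it \emph{small} if $k$ is countable and $\Gamma$ has finite dimension over $\Q$. A small Hahn field has cardinality at most $2^{\aleph_0}$.
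\end{example}

Let $P=(P_1,\dots,P_l)$ be a tuple of polynomials over $K$ in variables $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. For $\ba\in\mm^n$ and $\epsilon=\pm1$, put
\[
f_P(\ba)=P(\ba,E\ba),\qquad
J_P^\epsilon(\ba)=\Big(\frac{\partial P_j}{\partial X_i}+\epsilon\,Y_i\frac{\partial P_j}{\partial Y_i}\Big)_{j,i}(\ba,E\ba),
\]
where $E$ is applied coordinatewise. The coordinates of an increment may lie at scales of different signs. Even so, a single Jacobian gives a good approximation.

\begin{lem}\label{linear}
Suppose that $P$ has coefficients in $\OO$, that $\ba\in\mm^n$, and that $v(\bh)\ge\gamma>0$. Then
\[
v\big(f_P(\ba+\bh)-f_P(\ba)-J_P^{s(\gamma)}(\ba)\,\bh\big)\ge2\gamma.
\]
\end{lem}

\begin{proof}
For each $i$ we have $v(E(h_i)-1-s(\gamma)h_i)\ge2\gamma$. Indeed, if $v(h_i)\le2\gamma$, then $s(vh_i)=s(\gamma)$ and \eqref{taylor} applies. Otherwise both $E(h_i)-1$ and $h_i$ have value greater than $2\gamma$. Thus $E(a_i+h_i)$ equals $E(a_i)+s(\gamma)E(a_i)h_i$ up to an error of value at least $2\gamma$. Now expand $P$ around $(\ba,E\ba)$.
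\end{proof}

\begin{definition}
A twisted exponential field is \emph{$E$-henselian} if it has the following property. Let $P$ be an $n$-tuple of polynomials over $\OO$ in $2n$ variables, let $\ba\in\mm^n$, and let $\rho\in\Gamma_K$ satisfy
\[
v(\det J_P^{\epsilon}(\ba))\le\rho\ \text{ for both }\epsilon=\pm1,\qquad v(f_P(\ba))>3\rho.
\]
Then $f_P$ has a zero $\bb\in\mm^n$ with $v(\bb-\ba)\ge v(f_P(\ba))-\rho$.
\end{definition}

This is a first-order scheme. It passes from $K$ to each $K_\Delta$: lift the data to $K$, solve there, and take residues.

\begin{lem}\label{hensel}
Every Hahn field is $E$-henselian.
\end{lem}

\begin{proof}
Write $f=f_P$, and suppose that there is no zero of the required kind. We construct $\ba_\alpha$ for all ordinals $\alpha$, starting with $\ba_0=\ba$. Writing $\eta_\alpha=v(f(\ba_\alpha))$, we require for $\alpha<\beta$ that
\[
\eta_\alpha<\eta_\beta,\qquad v(\ba_\beta-\ba_\alpha)\ge\eta_\alpha-\rho,\qquad \eta_{\alpha+1}>\eta_\alpha+\rho.
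\]
Such a sequence cannot exist, since the value group is a set.

Suppose that $\ba_\alpha$ has been found. We have $v(\ba_\alpha-\ba)\ge\eta_0-\rho>\rho\ge0$. Hence $\eta_\alpha\neq\infty$, and both determinants still have value at most $\rho$ at $\ba_\alpha$. Put
\[
\gamma=\eta_\alpha-\rho,\qquad \bh=-J_P^{s(\gamma)}(\ba_\alpha)^{-1}f(\ba_\alpha),\qquad \ba_{\alpha+1}=\ba_\alpha+\bh.
\]
Cramer's rule gives $v(\bh)\ge\gamma$, and Lemma~\ref{linear} gives $\eta_{\alpha+1}\ge2\gamma>\eta_\alpha+\rho$.

At a limit ordinal $\beta$, spherical completeness provides $\ba_\beta$ with $v(\ba_\beta-\ba_\alpha)\ge\eta_\alpha-\rho$ for all $\alpha<\beta$. Then
\[
v(f(\ba_\beta)-f(\ba_{\alpha+1}))\ge\eta_{\alpha+1}-\rho>\eta_\alpha,
\]
so $\eta_\beta>\eta_\alpha$.
\end{proof}

We will use three classical results.

\begin{fact}[Ax {\cite[Theorem 3]{Ax}}]\label{ax}
Let $\mathcal D$ be a set of derivations of a field $N$ of characteristic $0$, with common kernel $C$. Suppose that $y_1,\dots,y_n\in N$ are $\Q$-linearly independent modulo $C$, and that $z_1,\dots,z_n\in N^\times$ satisfy $\partial z_i=z_i\,\partial y_i$ for all $\partial\in\mathcal D$. Then
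\[
\trdeg(C(y_1,\dots,y_n,z_1,\dots,z_n)/C)\ge n+\operatorname{rank}(\partial y_i)_{\partial\in\mathcal D,\,i\le n}.
\]
\end{fact}

\begin{fact}[Kaplansky \cite{Kap}]\label{kap}
Let $N\subseteq M$ be an immediate extension of valued fields of residue characteristic $0$. Every embedding of $N$ into a spherically complete valued field extends to $M$.
\end{fact}

The third is a consequence of quantifier elimination for real closed valued fields.

\begin{fact}[Cherlin and Dickmann \cite{CD}]\label{cd}
Let $M$ and $K$ be real closed valued fields, with $K$ nontrivially valued and $|M|^+$-saturated. Every embedding of ordered valued fields from a subfield of $M$ into $K$ extends to $M$.
\end{fact}

\section{Embeddings and Definable Sets}

\subsection{Strong and closed subfields}

Let $K$ be a twisted exponential field and let $A$ be a real closed subfield. The set
\[
D(A)=\{a\in A\cap\mm:E(a)\in A\}
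\]
is a $\Q$-subspace of $\mm$. We say that $\bb\in\mm^n$ is \emph{free over $A$} if its coordinates are $\Q$-linearly independent modulo $D(A)$. We put $\tau(\bb/A)=\trdeg(A(\bb,E\bb)/A)$.

\begin{definition}
A real closed subfield $A$ is \emph{strong} in $K$ if $\tau(\bb/A)\ge n$ whenever $n\ge1$ and $\bb\in\mm^n$ is free over $A$. It is \emph{closed} in $K$ if this inequality is always strict.
\end{definition}

\begin{lem}\label{basic}
\begin{enumerate}
\item The union of a chain of strong subfields is strong.
\item If $A$ is closed and $x\in K$, then $C=A(x)^\rc$ is strong and $D(C)=D(A)$.
\item If $A$ is strong, $\bb\in\mm^n$ is free over $A$, and $\tau(\bb/A)=n$, then $C=A(\bb,E\bb)^\rc$ is strong and $D(C)=D(A)+\sum_i\Q b_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the transcendence degree of a finite tuple over the union equals its transcendence degree over some member of the chain.

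For (2), if $\bc\in\mm^m$ is free over $A$ and $m\ge1$, then $\tau(\bc/C)\ge\tau(\bc/A)-1\ge m$. For (3), if $\bc\in\mm^m$ and $(\bb,\bc)$ is free over $A$, then $\tau(\bc/C)=\tau(\bb,\bc/A)-n\ge m$. In both cases, taking $m=1$ identifies $D(C)$, and the inequality then says that $C$ is strong.
\end{proof}

For $b\in\mm$ and $\epsilon=\pm1$, consider the K\"ahler differential
\[
\omega^\epsilon(b)=\frac{dE(b)}{E(b)}-\epsilon\,db.
\]
It is $\Q$-linear in $b$. The point of the next lemma is that its hypothesis does not mention $\epsilon$.

\begin{lem}\label{forms}
Let $\bb\in\mm^n$ be free over $A$, and let $N=A(\bb,E\bb)$. Suppose that $\tau(\bc/A)\ge m$ whenever $m<n$ and $\bc\in\mm^m$ is free over $A$. Then, for each $\epsilon$, the forms $\omega^\epsilon(b_1),\dots,\omega^\epsilon(b_n)$ either span $\Omega_{N/A}$ or are linearly independent over $N$. If $A$ is strong, they are linearly independent.
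\end{lem}

\begin{proof}
Let $r$ be the dimension of their span, and let $\tau=\tau(\bb/A)=\dim\Omega_{N/A}$. The $A$-derivations of $N$ which annihilate these forms make up a space $\mathcal D$ of dimension $\tau-r$. Suppose that $\mathcal D\ne0$, and let $C\subseteq N$ be its common kernel.

Transforming $\bb$ by a matrix in $\mathrm{GL}_n(\Z)$ changes neither $N$ nor the span of the forms. So we may assume that $b_1,\dots,b_m\in C$ and that $b_{m+1},\dots,b_n$ are $\Q$-linearly independent modulo $C$. Then $E(b_1),\dots,E(b_m)\in C$. An element of $\mathcal D$ is determined by its values on $b_{m+1},\dots,b_n$, so $m<n$. The hypothesis, and Fact~\ref{ax} applied to $\epsilon b_i$ and $E(b_i)$ for $i>m$, give
\[
\trdeg(C/A)\ge m,\qquad \trdeg(N/C)\ge(n-m)+(\tau-r).
\]
Adding these, we obtain $r\ge n$.

Finally, if $A$ is strong and the forms span, then again $r=\tau\ge n$.
\end{proof}

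\begin{remark}\label{jac}
Let $\mathfrak p\subseteq A[X,Y]$ be the ideal of polynomials vanishing at $(\bb,E\bb)$. Suppose that $P_1,\dots,P_l\in\mathfrak p$ generate the maximal ideal of $A[X,Y]_{\mathfrak p}$. Then $\Omega_{N/A}$ is generated by the $dX_i$ and $dY_i$ subject to the relations $dP_j=0$. Hence the forms $\omega^\epsilon(b_i)$ span $\Omega_{N/A}$ exactly when $J_P^\epsilon(\bb)$ has rank $n$.
\end{remark}

An \emph{$\epsilon$-derivation} of $K$ is a derivation $\partial$ such that $\partial E(b)=\epsilon E(b)\,\partial b$ for all $b\in\mm$. No continuity is required.

\begin{lem}\label{constants}
Fix $\epsilon=\pm1$. A subfield $A$ is closed in $K$ if and only if it is the common kernel of a set of $\epsilon$-derivations of $K$.
\end{lem}

\begin{proof}
Such a common kernel is relatively algebraically closed and satisfies $D(A)=A\cap\mm$. It is therefore closed by Fact~\ref{ax}, in which the rank is at least $1$.

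Conversely, let $A$ be closed, let $x\notin A$, and put $C=A(x)^\rc$. Choose a basis $(b_i)$ of $\mm$ over $D(A)=D(C)$. Since $C$ is strong, Lemma~\ref{forms} shows that the forms $\omega^\epsilon(b_i)$ are linearly independent in $\Omega_{K/C}=\Omega_{K/A}/K\,dx$. (In characteristic $0$, independent forms remain independent in an extension field.) Also $dx\ne0$ in $\Omega_{K/A}$. So some linear functional on $\Omega_{K/A}$ sends $dx$ to $1$ and every $\omega^\epsilon(b_i)$ to $0$. It corresponds to an $\epsilon$-derivation which vanishes on $A$ but not at $x$.
\end{proof}

\begin{prop}\label{subhahn}
Let $M'=k'((t^{\Gamma'}))$ be a small Hahn field, let $k\subseteq k'$ be real closed, and let $\Gamma\subseteq\Gamma'$ be a $\Q$-subspace. Then $M=k((t^\Gamma))$ is closed in $M'$. In particular, $\Q^\rc$ is closed in $M'$.
\end{prop}

\begin{proof}
We use induction on $\dim\Gamma'$. If $\Gamma'=0$, then $\mm=0$ and there is nothing to prove. Otherwise let $\Lambda'$ be the largest proper convex subgroup of $\Gamma'$, and let $\epsilon$ be the sign of the elements above $\Lambda'$. Write $\Gamma=G\oplus\Lambda$ and $\Gamma'=G'\oplus\Lambda'$, where $\Lambda=\Gamma\cap\Lambda'$ and $G\subseteq G'$. Then
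\[
M=F((t^G)),\quad M'=F'((t^{G'})),\quad\text{where } F=k((t^\Lambda)),\ F'=k'((t^{\Lambda'})).
\]
By induction $F$ is closed in $F'$. By Lemma~\ref{constants} it is a common kernel of $\epsilon$-derivations of $F'$, for this particular $\epsilon$.

Let $\partial_0$ be an $\epsilon$-derivation of $F'$ vanishing on $F$, and let $\ell:G'\to\Q$ be a linear map vanishing on $G$. Define a derivation of $M'$ by
\[
\partial\Big(\sum_g f_gt^g\Big)=\sum_g(\partial_0f_g+\ell(g)f_g)\,t^g.
\]
It is continuous for the rank one valuation $u$ of $F'((t^{G'}))$. Every $b\in\mm$ has the form $a+h$ with $a\in F'\cap\mm$ and $u(h)>0$. Then $E(b)=E(a)\exp(\epsilon h)$, and the series for $\exp(\epsilon h)$ converges for $u$. Hence $\partial$ is an $\epsilon$-derivation. As $\partial_0$ and $\ell$ vary, the common kernel of these derivations is $M$.
\end{proof}

\subsection{Lifting and correcting embeddings}

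Let $L$ be $E$-henselian, let $\Delta$ be a convex subgroup of $\Gamma_L$, and let $\pi:\OO_\Delta\to L_\Delta$ be the residue map. Let $\psi:F\to L_\Delta$ be an $E$-embedding of twisted exponential fields. A \emph{partial lift} of $\psi$ is a ring homomorphism $\lambda:C\to\OO_\Delta$ such that $C$ is strong in $F$, $\pi\lambda=\psi|_C$, and $\lambda$ commutes with $E$ on $D(C)$.

\begin{lem}\label{lift}
Let $\lambda:C\to\OO_\Delta$ be a partial lift of $\psi$.
\begin{enumerate}
\item If $C$ is closed in $F$, $x\in F\setminus C$, and $\pi(y)=\psi(x)$, then $\lambda$ extends to a partial lift on $C(x)^\rc$ sending $x$ to $y$.
\item If $C$ is not closed in $F$, then $\lambda$ has a proper extension to a partial lift whose image lies in every closed subfield of $L$ containing $\lambda(C)$.
\item The map $\lambda$ extends to a partial lift with domain $F$. Any such lift is an $E$-embedding of $F$ into $L$.
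\end{enumerate}
\end{lem}

\begin{proof}
We first make a general observation. Let $N$ be a subfield of $F$, and let $\lambda':N\to\OO_\Delta$ be a ring homomorphism with $\pi\lambda'=\psi|_N$. Then $\lambda'$ preserves the order, so it extends uniquely to an embedding $N^\rc\to L$. The image lies in $\OO_\Delta$, which is integrally closed. By uniqueness of extensions to real closures, $\pi\lambda'=\psi$ on $N^\rc$.

(1) The homomorphism $C[x]\to\OO_\Delta$ with $x\mapsto y$ sends nonzero elements to units. So it extends to $C(x)$, and then to $C(x)^\rc$. The result is a partial lift by Lemma~\ref{basic}(2).

(2) Choose $\bb$ free over $C$, of length $n\ge1$, with $\tau(\bb/C)=n$. Put $N=C(\bb,E\bb)$, and let $\mathfrak p\subseteq C[X,Y]$ be the ideal of $(\bb,E\bb)$. The local ring $C[X,Y]_{\mathfrak p}$ is regular of dimension $n$, so its maximal ideal is generated by an $n$-tuple $P$ from $\mathfrak p$. For both values of $\epsilon$, the forms $\omega^\epsilon(b_i)$ are a basis of $\Omega_{N/C}$ by Lemma~\ref{forms}. By Remark~\ref{jac}, both matrices $J_P^{\epsilon}(\bb)$ are invertible.

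Apply $\lambda$ to the coefficients of $P$ to obtain $Q$. Choose $\ba\in\mm^n$ with $\pi(\ba)=\psi(\bb)$. Then $f_Q(\ba)$ has coordinates in $\mm_\Delta$, and both determinants $\det J_Q^\epsilon(\ba)$ have values in $\Delta$. Multiplying $Q$ by a scalar with value in $\Delta$ brings its coefficients into $\OO$, so $E$-henselianity applies with some $\rho\in\Delta$. After changing $\ba$ by a tuple from $\mm_\Delta$, we may therefore assume that $f_Q(\ba)=0$.

The homomorphism $C[X,Y]\to\OO_\Delta$ given by $\lambda$ and $(\ba,E\ba)$ kills $P$. It sends each polynomial outside $\mathfrak p$ to a unit, as we see by applying $\pi$. It thus induces a homomorphism $N\to\OO_\Delta$ lifting $\psi|_N$, which we extend to $N^\rc$. This map commutes with $E$ on $D(C)+\sum\Z b_i$. Since positive roots are unique, it also does so on $D(C)+\sum\Q b_i$. By Lemma~\ref{basic}(3), it is a partial lift.

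If $\partial$ is a $1$-derivation of $L$ vanishing on $\lambda(C)$, then differentiating $f_Q(\ba)=0$ gives $J_Q^1(\ba)\,\partial\ba=0$. So $\partial$ vanishes on $\ba$, and hence on the image of $N^\rc$. Lemma~\ref{constants} now gives the assertion about closed subfields.

(3) This follows from (1), (2), Lemma~\ref{basic}(1) and Zorn's lemma. A lift with domain $F$ induces the same map on value groups as $\psi$, so it preserves $v$ and $s$.
\end{proof}

\begin{cor}\label{residue}
Let $A$ be closed in a small Hahn field $M$, let $\Lambda$ be a convex subgroup of $\Gamma_M$, and let $\overline A\subseteq M_\Lambda$ be the residue field of $A$. Then $\overline A$ is closed in $M_\Lambda$, and the identity of $M_\Lambda$ has a partial lift $\overline A\to A$.
\end{cor}

\begin{proof}
The field $M$ is $E$-henselian by Lemma~\ref{hensel}, and $M_\Lambda$ is a small Hahn field. By Proposition~\ref{subhahn}, the embedding $\Q^\rc\to A$ is a partial lift. Take a maximal partial lift with image in $A$. Its domain is closed by Lemma~\ref{lift}(2), and then it is all of $\overline A$ by Lemma~\ref{lift}(1).
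\end{proof}

Call $L$ \emph{full} if it is $E$-henselian and the following holds. Whenever a convex subgroup $\Delta$ of $\Gamma_L$ has a largest proper convex subgroup $\Lambda$, the field $L_\Delta$ is spherically complete for its valuation with value group $\Delta/\Lambda$. If $L$ is full, then so is every $L_\Delta$.

\begin{lem}\label{full}
Every $\aleph_1$-saturated $E$-henselian field is full.
\end{lem}

\begin{proof}
Since $\Delta/\Lambda$ is archimedean, it suffices to consider a sequence $B_0\supseteq B_1\supseteq\cdots$ of closed balls in $L_\Delta$ with radii $g_0<g_1<\cdots$. Choose $a_n\in\OO_\Delta$ with residue in $B_{n+1}$. Choose $\gamma_n\in\Delta$ whose class lies strictly between $g_n$ and $g_{n+1}$. The definable set $\{x:v(x-a_n)\ge\gamma_n\}$ contains the preimage of $B_{n+1}$ and is contained in the preimage of $B_n$. By saturation these sets have a common point.
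\end{proof}

We now come to the central step.

\begin{prop}\label{straight}
Let $M$ be a small Hahn field, let $A$ be closed in $M$, and let $x\in M$. Let $L$ be full, and let $\phi:M\to L$ be an $s$-embedding which commutes with $E$ on $D(A)$. Then there is an $E$-embedding $\theta:M\to L$ which agrees with $\phi$ on $A(x)^\rc$ and satisfies $\theta(z)\sim\phi(z)$ for all $z\in M$.
\end{prop}

\begin{proof}
We use induction on $\dim\Gamma_M$, for all $L$ at once. If $\Gamma_M=0$, take $\theta=\phi$. Assume that $\Gamma_M\ne0$, and put $C=A(x)^\rc$.

\medskip
\emph{Step 1: we may assume that $\phi(\Gamma_M)$ is cofinal in $\Gamma_L$.}
Let $\Delta$ be its convex hull, so that $\phi(M)\subseteq\OO_\Delta$. Suppose that the proposition holds for $\pi\phi:M\to L_\Delta$, giving an $E$-embedding $\theta_0$. By Lemma~\ref{basic}(2), $\phi|_C$ is a partial lift of $\theta_0$. Its extension to $M$ from Lemma~\ref{lift}(3) has the required properties.

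\medskip
\emph{Step 2: the residue fields.}
Now $\Gamma_M$ and $\Gamma_L$ have largest proper convex subgroups $\Lambda$ and $\Lambda'$, and $\Lambda$ is the preimage of $\Lambda'$. Write $u$ for the two corresponding rank one valuations, and use bars for residues with respect to $u$. Put $F=M_\Lambda$. Then $\phi$ induces an $s$-embedding $\overline\phi:F\to L_{\Lambda'}$.

By Corollary~\ref{residue}, $\overline A$ is closed in $F$, and the identity of $F$ has a partial lift $\lambda:\overline A\to A$. The field $\overline C$ is real closed and has transcendence degree at most $1$ over $\overline A$. So $\overline C=\overline A(\overline y)^\rc$ for some $y\in C$. By Lemma~\ref{lift}(1) and (3), we may extend $\lambda$ to a lift
\[
\lambda:F\to M\quad\text{with}\quad\lambda(\overline C)\subseteq C.
\]

Since $\lambda$ maps $D(\overline A)$ into $D(A)$, the map $\overline\phi$ commutes with $E$ on $D(\overline A)$. By induction there is an $E$-embedding $\psi:F\to L_{\Lambda'}$ which agrees with $\overline\phi$ on $\overline C$ and satisfies $\psi(f)\sim\overline\phi(f)$ for all $f\in F$. As $\overline C$ is strong and $D(\overline C)=D(\overline A)$, the restriction of $\phi\lambda$ to $\overline C$ is a partial lift of $\psi$. Extend it to a lift $\mu:F\to L$ of $\psi$.

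\medskip
\emph{Step 3: construction of $\theta$.}
Choose a $\Q$-subspace $G\subseteq\Gamma_M$ which maps isomorphically onto a complement of $u(C^\times)$ in $\Gamma_M/\Lambda$. Regard $C$ as a $\overline C$-algebra through $\lambda$, and form the group algebra $R=(C\otimes_{\overline C}F)[G]$. Since $\mu=\phi\lambda$ on $\overline C$, there are ring homomorphisms $\alpha:R\to M$ and $\beta:R\to L$ with
\[
\alpha\big((c\otimes f)[g]\big)=c\,t^g\lambda(f),\qquad
\beta\big((c\otimes f)[g]\big)=\phi(c\,t^g)\,\mu(f).
\]

Let $r\in R$ be nonzero. Write $r=\sum_j(c_j\otimes f_j)[g_j]$, where $c_j\ne0$, the $f_j$ belong to a fixed basis of $F$ over $\overline C$, and the pairs $(f_j,g_j)$ are distinct. Put $e_j=c_jt^{g_j}$, and suppose that $u(e_1)$ is least among the $u(e_j)$. If $u(e_j)=u(e_1)$, then $g_j=g_1$, and so $e_j/e_1\in C$. Therefore the residue $f$ of $\alpha(r)/e_1$ is a nontrivial $\overline C$-linear combination of distinct basis elements. In particular $f\ne0$, so $\alpha$ is injective.

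Since $\psi=\overline\phi$ on $\overline C$, the residue of $\beta(r)/\phi(e_1)$ is $\psi(f)$. The residue of $\phi(\alpha(r))/\phi(e_1)$ is $\overline\phi(f)$. Hence $\beta(r)\sim\phi(\alpha(r))$.

It follows that $\beta\alpha^{-1}$ extends to an embedding $\theta$ of the fraction field $N$ of $\alpha(R)$, with $\theta(z)\sim\phi(z)$ for $z\in N$. In particular $\theta$ preserves $u$. By construction, $\theta=\phi$ on $C$ and $\theta\lambda=\mu$.

The extension $(N,u)\subseteq(M,u)$ is immediate, and $(L,u)$ is spherically complete. By Fact~\ref{kap}, $\theta$ extends to an embedding $(M,u)\to(L,u)$. Every $z\in M^\times$ has the form $z_0(1+h)$ with $z_0\in N$ and $u(h)>0$. So $\theta(z)\sim\phi(z)$ for all $z\in M$, and $\theta$ is an $s$-embedding.

\medskip
\emph{Step 4: $\theta$ commutes with $E$.}
Every element of $M$ of positive value has the form $\lambda(a)+h$, where $a\in F$ has positive value and $u(h)>0$. For the first summand,
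\[
\theta(E\lambda a)=\theta(\lambda Ea)=\mu(Ea)=E(\mu a)=E(\theta\lambda a).
\]
For the second, assume that $h\ne0$. Applying \eqref{taylor} in both fields gives
\[
v\big(\theta(Eh)-E(\theta h)\big)\ge n\,v(\theta h)\qquad\text{for all }n.
\]
The multiples of $v(\theta h)$ are cofinal in $\Gamma_L$, so $\theta(Eh)=E(\theta h)$.
\end{proof}

\subsection{Definable subsets of the line}

\textbf{For the rest of this section, $K$ and $K'$ are nontrivially valued $E$-henselian twisted exponential fields.} ``Saturated'' means $(2^{\aleph_0})^+$-saturated. We regard value groups as structures $(\Gamma,+,<,s)$.

Suppose that a small Hahn field $M=k((t^\Gamma))$ is $E$-embedded in $K$, and identify it with its image. Call $y\in K$ \emph{normalized over $M$} if one of the following holds:
\begin{enumerate}
\item[(a)] $y>0$ and $v(y)\notin\Gamma$;
\item[(b)] $v(y-c)=0$ for all $c\in k$.
\end{enumerate}
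To such a $y$ we attach a small Hahn field $M_y\supseteq M$ with a distinguished element $z$. In case (a), put $M_y=k((t^{\Gamma\oplus\Q v(y)}))$, with the sign function inherited from $\Gamma_K$, and put $z=t^{v(y)}$. In case (b), put $M_y=k(z)^\rc((t^\Gamma))$, where $z$ is transcendental over $k$ and has the same cut in $k$ as $y$. In either case $M$ is closed in $M_y$, by Proposition~\ref{subhahn}.

\begin{lem}\label{onestep}
Let $K$ be saturated and let $M$ be as above.
\begin{enumerate}
\item Every $x\in K\setminus M$ equals $a+by$ for some $a\in M$, $b\in M^\times$ and normalized $y$.
\item If $y$ is normalized, there is an $E$-embedding $M_y\to K$ over $M$ with $z\mapsto y$.
\item Every finite subset of $K$ lies in an $E$-embedded small Hahn field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $M$ is spherically complete, some $a\in M$ maximizes $v(x-a)$. If this value is not in $\Gamma$, take $y=|x-a|$. Otherwise take $y=(x-a)/t^{v(x-a)}$.

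(2) The substitution $z\mapsto y$ preserves the sign and the value of every polynomial over $M$. In case (a), both are those of the unique term of least value. In case (b), we divide by a coefficient of least value and take residues. By Fact~\ref{cd}, the resulting embedding of $M(z)$ extends to $M_y$. The extension is the inclusion on value groups, so it is an $s$-embedding. Now apply Proposition~\ref{straight} to the closed subfield $M$ and the element $z$. This is allowed by Lemma~\ref{full}.

(3) Start from $M=\Q^\rc$, and apply (1) and (2) repeatedly.
\end{proof}

\begin{prop}\label{elementary}
Let $K$ and $K'$ be saturated, and let $\phi:M\to K$ and $\phi':M\to K'$ be $E$-embeddings of a small Hahn field. Suppose that the induced partial map from $\Gamma_K$ to $\Gamma_{K'}$ is elementary. Then $\phi'\phi^{-1}$ is a partial elementary map from $K$ to $K'$.
\end{prop}

\begin{proof}
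We show that the partial isomorphisms of this kind form a back-and-forth system. Identify $M=k((t^\Gamma))$ with both of its images. By symmetry and Lemma~\ref{onestep}(1), it suffices to extend the map to a normalized $y\in K$.

In case (a), choose a positive $y'\in K'$ such that $v(y')$ has the same type over $\Gamma$ as $v(y)$. In case (b), choose $y'\in K'$ which satisfies (b) and has the same cut in $k$ as $y$; these conditions are finitely satisfiable in $k$. Then $M_y$ and $M_{y'}$ can be identified over $M$, together with their distinguished elements. Lemma~\ref{onestep}(2) embeds this field in $K$ and in $K'$. The induced map between the value groups is still elementary.
\end{proof}

\begin{thm}\label{unary}
\begin{enumerate}
\item $K\equiv K'$ if and only if $\Gamma_K\equiv\Gamma_{K'}$.
\item Every definable subset of $K$ is a Boolean combination of rays $\{x:x>a\}$ and sets $\{x:v(x-a)\in Y\}$, where $a\in K$ and $Y\subseteq\Gamma_K\cup\{\infty\}$ is definable in the value group.
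\item The theory of $K$ is viscerally ordered.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $K$ and $K'$ are saturated. The nontrivial direction of (1) is Proposition~\ref{elementary} with $M=\Q^\rc$.

For (2), choose a small Hahn field $M\subseteq K$ containing the parameters of the given set. Suppose that $x$ and $x'$ belong to the same sets of the two listed kinds with parameters from $M$ and $\Gamma_M$. By compactness it suffices to show that they have the same type over $M$.

If $x\in M$, then $x'=x$. Otherwise write $x=a+by$ as in Lemma~\ref{onestep}(1), and define $y'$ by $x'=a+by'$. Then $y$ and $y'$ have the same cut in $M$. For each $c\in M$, the values $v(y-c)$ and $v(y'-c)$ have the same type over $\Gamma_M$. So $y'$ is normalized, and it is a possible choice in the proof of Proposition~\ref{elementary}. That proof gives an elementary map over $M$ sending $y$ to $y'$, and hence $x$ to $x'$.

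Each set listed in (2) has at most one boundary point, namely $a$. So every definable subset of $K$ has finite boundary. The same holds in every elementarily equivalent field, which gives (3).
\end{proof}

\subsection{Hensel minimality}

Theorem~\ref{unary} gives no control over the centers $a$. Hensel minimality asks for such control. Let $\rv:K\to\RV$ be the quotient map for $\sim$.

\begin{definition}[\cite{CHR}]
A theory of nontrivially valued fields of residue characteristic $0$, possibly with extra structure, is \emph{$0$-h-minimal} if the following holds in every model $K$. For every $A\subseteq K$ and every $X\subseteq K$ definable over $A\cup\RV$, there is a finite $A$-definable set $C\subseteq K$ such that membership of $x$ in $X$ depends only on $(\rv(x-c))_{c\in C}$.
\end{definition}

The definition of \emph{$1$-h-minimality} is similar, but it also allows one parameter from a finer quotient of $K$. We need only the following results of \cite{CHR}.

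\begin{fact}\label{chr}
\begin{enumerate}
\item The theory of a pure, nontrivially valued henselian field of residue characteristic $0$ is $0$-h-minimal. In particular, this applies to real closed valued fields.
\item In a model $K$ of a $1$-h-minimal theory, every definable function $K\to K$ is differentiable outside a finite set.
\end{enumerate}
\end{fact}

\begin{lem}\label{dclclosed}
Let $K$ be saturated, let $M\subseteq K$ be an $E$-embedded small Hahn field, and let $\ba$ be a tuple from $M$. Then $A=M\cap\dcl(\ba)$ is closed in $M$.
\end{lem}

\begin{proof}
The field $A$ is real closed, and $D(A)=A\cap\mm$. Suppose that $A$ is not closed. Choose a tuple $\bb$ from $M$, free over $A$ and of length $n\ge1$, such that $\tau(\bb/A)\le n$ and $n$ is minimal. By Lemma~\ref{forms}, the forms $\omega^\epsilon(b_i)$ span $\Omega_{A(\bb,E\bb)/A}$ or are independent. This space has dimension at most $n$, so they span it in either case.

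Let $P$ be a tuple of generators of the ideal of $(\bb,E\bb)$ over $A$, scaled to have coefficients in $A\cap\OO$. By Remark~\ref{jac}, both matrices $J^\epsilon_P(\bb)$ have a nonzero $n\times n$ minor. Let $\rho$ bound the values of these two minors. Cramer's rule gives $v(J_P^\epsilon(\bb)\bh)\le v(\bh)+\rho$ for all $\bh\in K^n$. If $\bh\ne0$ and $v(\bh)>\rho$, then Lemma~\ref{linear} with $\gamma=v(\bh)$ shows that $f_P(\bb+\bh)\ne0$. Thus $\bb$ is an isolated zero of $f_P$ in $K^n$.

The isolated zeros of $f_P$ form a discrete $\ba$-definable set. By Theorem~\ref{unary}(3) and the cell decomposition theorem \cite[Theorem 3.23]{DG}, every definable set is a finite union of sets homeomorphic to open subsets of various $K^m$, $m\ge0$. So a discrete definable set is finite. As $K$ is ordered, $\bb$ lies in $\dcl(\ba)$. Its coordinates then belong to $D(A)$, which is a contradiction.
\end{proof}

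\begin{thm}\label{hmin}
The theory of $K$ is $0$-h-minimal.
\end{thm}

\begin{proof}
We may assume that $K$ is saturated. Let $X\subseteq K$ be definable over $\ba$ and $\rv(\bb)$, where $\ba$ and $\bb$ are finite tuples from $K$. Suppose that $x-c\sim x'-c$ for all $c\in K\cap\dcl(\ba)$. By compactness it suffices to show that $x\in X$ if and only if $x'\in X$.

Choose a small Hahn field $M\subseteq K$ containing $\ba$, $\bb$ and $x$, and let $A=M\cap\dcl(\ba)$. Finite $A$-definable subsets of $K$ lie in $\dcl(\ba)$. So by Fact~\ref{chr}(1), $x$ and $x'$ have the same type over $A\cup\RV$ in the pure valued field. By saturation there is an embedding of valued fields $\phi:M\to K$ which fixes $A$ pointwise, sends $x$ to $x'$, and satisfies $\phi(z)\sim z$ for all $z\in M$. The last condition makes $\phi$ an $s$-embedding.

By Lemma~\ref{dclclosed} and Proposition~\ref{straight}, there is an $E$-embedding $\theta:M\to K$ with the same three properties. It induces the identity on $\Gamma_M$, so it is elementary by Proposition~\ref{elementary}. It fixes $\ba$ and $\rv(\bb)$, and it sends $x$ to $x'$.
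\end{proof}

\section{Dp-minimal Examples and Monotonicity}

A structure fails to be \emph{dp-minimal} exactly when some definable family of subsets of its universe has the following property. For every $n$ there are members $X_1,\dots,X_n,Z_1,\dots,Z_n$ and points $x_{ij}$, for $i,j\le n$, such that
\[
x_{ij}\in X_l\iff l=i,\qquad x_{ij}\in Z_l\iff l=j.
\]
These $2n$ sets generate a Boolean algebra with at least $n^2$ atoms.

Call a structure \emph{thin} if, for each definable family of subsets of its universe, $n$ members always generate a Boolean algebra with $O(n^{3/2})$ atoms. Thinness implies dp-minimality. It is preserved by elementary equivalence and by taking reducts.

\begin{lem}\label{thin}
Let $V$ be an $\omega$-saturated expansion of an ordered Abelian group. Let $w:V\to S$ be a definable valuation with convex balls, where $S$ is an expansion of a linear order interpreted in $V$. Suppose that every definable subset of $V$ is a Boolean combination of rays $\{x:x>a\}$ and sets $\{x:w(x-a)\in Y\}$ with $Y$ definable in $S$. If $S$ is thin, then so is $V$.
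\end{lem}

\begin{proof}
By compactness, each member of a given definable family is a Boolean combination of boundedly many sets of the two kinds, with $Y$ taken from a single family definable in $S$. So it suffices to count the patterns of truth values of the conditions
\[
x>a_i,\qquad w(x-a_i)\in Y_i\qquad(i\le n),
\]
where the $Y_i$ come from this family. We call the $a_i$ \emph{centers} and count them with multiplicity. A \emph{ball} is either $V$ or a set $\{x:w(x-a)>\gamma\}$. We prove by induction on $m\ge1$ that a ball $B$ containing $m$ centers realizes at most $4cm^{3/2}$ patterns, where $c$ depends only on the family. Conditions with $a_i\notin B$ are constant on $B$, and we ignore them.

The subballs of $B$ containing more than $m/2$ centers form a chain, so some center $a$ belongs to all of them. Put $\gamma_i=w(a-a_i)$, and for $a_i\ne a$ put $B_i=\{x:w(x-a_i)>\gamma_i\}$. Any two of the balls $B_i$ are equal or disjoint. None contains $a$, so each contains at most $m/2$ centers.

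Let $x\in B\setminus\bigcup B_i$. Then $w(x-a_i)=\min(w(x-a),\gamma_i)$ for every $i$. If $w(x-a)$ differs from all the $\gamma_i$, the pattern of $x$ is determined by the sign of $x-a$ and by which of the sets $Y_i$ and $\{\gamma:\gamma>\gamma_i\}$ contain $w(x-a)$. Since $S$ is thin, this accounts for $O(m^{3/2})$ patterns. The remaining points $x$ lie in at most $2m$ disjoint convex sets on which $w(x-a)$ is constant. The $m$ rays cut these into at most $3m$ pieces, and each piece contributes at most one pattern.

So for a suitable $c$, at most $cm^{3/2}$ patterns are realized in $B\setminus\bigcup B_i$. Let $m_1,m_2,\dots$ be the numbers of centers in the distinct balls $B_i$. By induction, the number of patterns realized in $B$ is at most
\[
cm^{3/2}+4c\sum_jm_j^{3/2}\le cm^{3/2}+4c\,m\sqrt{m/2}\le4cm^{3/2}.\qedhere
\]
\end{proof}

Let $\Gamma=\Q[\xi]$, ordered by the sign of the leading coefficient. Its archimedean classes are given by the degree, so $s(\gamma)=(-1)^{\deg\gamma}$ is a sign function. Let $K=\R((t^\Gamma))$ be the resulting Hahn field. Note that $\mm=\{x:E(x)\ne0\}$, and that $s(vx)$ is the sign of $x(E(x)-1)$ for nonzero $x\in\mm$. So all the structure on $K$ is definable from the field operations and $E$.

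\begin{thm}\label{main}
The expansion $(K,+,\cdot,<,E)$ of the real closed field $K$ has the following properties.
\begin{enumerate}
\item Its theory is dp-minimal and viscerally ordered.
\item On $\mm$, the function $E$ is continuous and injective, but it is monotone on no interval and differentiable at no point. There is also a definable function with these properties on all of $K$.
\item With respect to $v$, its theory is $0$-h-minimal but not $1$-h-minimal.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{hensel}, Theorems~\ref{unary} and~\ref{hmin} apply to $K$ and its elementary extensions.

(1) The theory is viscerally ordered by Theorem~\ref{unary}(3). For dp-minimality we apply Lemma~\ref{thin} twice, each time in a saturated elementary extension.

Let $w(\gamma)=-\deg\gamma$. This is a valuation on $\Gamma$ with convex balls and with values in $S=\Z^{\le0}\cup\{\infty\}$. Equip $S$ with its order and a predicate for the even numbers. By Presburger's quantifier elimination, the members of a definable family in $S$ are Boolean combinations of boundedly many rays and of congruence classes to a fixed modulus. So $S$ is thin.

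By \cite[Proposition 4.3]{DG}, an ordered $\Q$-vector space with a convex valuation eliminates quantifiers relative to its value set, which may carry any relational structure. So in any elementary extension of $(\Gamma,w,S)$, a definable subset of the group is a Boolean combination of rays and of sets
\[
\{x:(w(x-a_1),\dots,w(x-a_r))\in Y\},
\]
with $Y$ definable in $S$. We may reduce to $r=1$. Indeed, $w(x-a_i)$ is largest among these values exactly when $w(x-a_j)\le w(a_i-a_j)$ for all $j$. In that case $w(x-a_j)=\min(w(x-a_i),w(a_i-a_j))$ for all $j$. Lemma~\ref{thin} now shows that $\Gamma$ is thin with this structure. Hence so is its reduct $(\Gamma,+,<,s)$.

By Theorem~\ref{unary}(2) and Lemma~\ref{thin} again, $K$ is thin and therefore dp-minimal.

(2) Continuity and injectivity follow from \eqref{slope}. The elements $h_n=t^{\xi^n}$ are positive and tend to $0$, since the $\xi^n$ are cofinal in $\Gamma$. For every $a\in\mm$, \eqref{slope} gives
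\[
\frac{E(a+h_n)-E(a)}{h_n}\in(-1)^n+\mm.
\]
So $E$ is not monotone on any interval in $\mm$, and it has no derivative at $a$. For a function on all of $K$, compose $E$ with $x\mapsto t^1x/(1+|x|)$. This map is an increasing bijection onto an interval in $\mm$, and both it and its inverse are differentiable.

(3) The theory is $0$-h-minimal by Theorem~\ref{hmin}. It is not $1$-h-minimal by (2) and Fact~\ref{chr}(2).
\end{proof}

If only an ordered group is wanted, there is a much simpler counterexample to monotonicity.

\begin{example}\label{group}
The valued field $\R((t))$ is dp-minimal \cite{JSW}. Order its additive group lexicographically, but reverse every third coordinate. That is, a series with leading term $at^n$ satisfies $x\succ0$ if either $a>0$ and $3\nmid n$, or $a<0$ and $3\mid n$. This order is definable in the valued field. Hence $(\R((t)),+,\prec,f)$, where $f(x)=tx$, is a dp-minimal expansion of a divisible ordered Abelian group.

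If $n\equiv1\pmod3$, then $t^n\succ0$ and $f(t^n)\succ0$. If $n\equiv2\pmod3$, then $t^n\succ0$ and $f(t^n)\prec0$. Since $t^n\to0$ and $f$ is additive, $f$ is monotone on no interval.
\end{example}

In both examples, the sign of $f(y)-f(x)$ is a function of $y-x$. We finish by showing that this much of the monotonicity theorem always survives under dp-minimality. The argument that there are finitely many germs is familiar from the study of dp-minimal fields \cite{JSW,Jcan}.

\begin{prop}\label{remains}
Let $R$ be an $\aleph_1$-saturated model of a dp-minimal viscerally ordered theory, and let $f:R\to R$ be definable. There are definable sets $P_1,\dots,P_m\subseteq R$ with the following property. For all but finitely many $a\in R$, there are an index $l$ and an open interval $I\ni a$ such that
\[
f(x)<f(y)\iff y-x\in P_l\qquad\text{for all }x,y\in I.
\]
\end{prop}

\begin{proof}
Put $X_a=\{h:f(a+h)>f(a)\}$. We claim that the sets $X_a$ have only finitely many germs at $0$. Otherwise there is an indiscernible sequence $(a_i)_{i<\omega}$ for which these germs are distinct. Let $D_i$ be the symmetric difference of $X_{a_{2i}}$ and $X_{a_{2i+1}}$. Each $D_i$ has nonzero elements arbitrarily close to $0$. By NIP, there is a $k$ such that no point lies in $k$ of the $D_i$.

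By saturation, choose $\varepsilon_0>\varepsilon_1>\cdots>0$ such that each set $\{h:\varepsilon_{j+1}<|h|<\varepsilon_j\}$ meets every $D_i$. These pairwise disjoint sets and the $D_i$ form an inp-pattern of depth two in one variable. This contradicts dp-minimality and proves the claim.

Let $P_1,\dots,P_m$ be members of the family representing all the germs. Let $Z$ be the definable set of points $a$ at which the conclusion fails, and suppose that $Z$ is infinite. For some $l$, infinitely many $a\in Z$ are such that $X_a$ has the germ of $P_l$. By saturation there is an $\varepsilon>0$ such that
\[
\{a\in Z:X_a\cap(-\varepsilon,\varepsilon)=P_l\cap(-\varepsilon,\varepsilon)\}
\]
is infinite. This set contains an open interval $I$ of length less than $\varepsilon$. The conclusion then holds at every point of $I$, contradicting $I\subseteq Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHJP} J. P. Acosta, Y. Halevi, A. Hasson, W. Johnson and Y. Peterzil, \emph{On differentiability in weakly o-minimal expansions of fields}, arXiv:2610.03628.

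\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{CD} G. Cherlin and M. Dickmann, \emph{Real closed rings II. Model theory}, Ann. Pure Appl. Logic \textbf{25} (1983), 213--231.

\bibitem{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11.

\bibitem{CHRV} R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma \textbf{11} (2023), e89.

\bibitem{CL} R. Cluckers and L. Lipshitz, \emph{Fields with analytic structure}, J. Eur. Math. Soc. \textbf{13} (2011), 1147--1223.

\bibitem{DG} A. Dolich and J. Goodrick, \emph{Tame topology over definable uniform structures}, Notre Dame J. Form. Log. \textbf{63} (2022); arXiv:1505.06455.

\bibitem{Goodrick} J. Goodrick, \emph{A monotonicity theorem for dp-minimal densely ordered groups}, J. Symb. Log. \textbf{75} (2010), 221--238.

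\bibitem{JSW} F. Jahnke, P. Simon and E. Walsberg, \emph{Dp-minimal valued fields}, J. Symb. Log. \textbf{82} (2017), 151--165.

\bibitem{Jcan} W. Johnson, \emph{The canonical topology on dp-minimal fields}, J. Math. Log. \textbf{18} (2018).

\bibitem{Jvisc} W. Johnson, \emph{Visceral theories without assumptions}, arXiv:2404.11453.

\bibitem{Jwom} W. Johnson, \emph{Weakly o-minimal fields have the exchange property but not generic differentiability}, arXiv:2606.08527.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{Kirby} J. Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. Lond. Math. Soc. \textbf{42} (2010), 879--890.

\bibitem{MMS} D. Macpherson, D. Marker and C. Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5435--5483.

\bibitem{Simon} P. Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. \textbf{76} (2011), 448--460.

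\bibitem{SW} P. Simon and E. Walsberg, \emph{Tame topology over dp-minimal structures}, Notre Dame J. Form. Log. \textbf{60} (2019), 61--76.

\bibitem{Zilber} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}

\end{document}
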